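# Stochastic completeness beyond the growth of balls: an extremal length criterion and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Grigor'yan-type criteria for stochastic completeness bound the volume or the capacity of balls. For weighted graphs we prove a criterion in which each ray is tested on its own scales. We also prove a converse: on a locally finite graph with positive edge lengths, the criterion holds if and only if every graph it dominates is stochastically complete. We then give a metric-free criterion for all regular Dirichlet forms without killing, which strictly improves the capacity criterion of Ding, Huang, Liu and Zhou.

## 1. Results

Write $\operatorname{Log}x=\log(3+x)$. Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form without killing on $L^2(X,m)$, in the setting of [FOT]. Using quasi-continuous versions,
$$\mathcal E(u,v)=\int d\Gamma(u,v)+\frac12\iint (u(x)-u(y))(v(x)-v(y))\,J(dx,dy).$$
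Here $\Gamma$ is the strongly local energy measure, and $\Gamma(u)=\Gamma(u,u)$. Let $\mathcal G_\lambda$ be the resolvent. The form is *stochastically complete* if $\lambda\mathcal G_\lambda1=1$ for one, equivalently every, $\lambda>0$.

A *graph* $G=(V,b,m)$ consists of a countable set $V$, a measure $m>0$, and symmetric weights $b\ge0$ with zero diagonal and $\sum_yb(x,y)<\infty$. Its edge set is $E=\{\{x,y\}:b(x,y)>0\}$. Its form is the closure of $\sum_E b\,|\nabla u|^2$ on finitely supported functions, where $|\nabla u|(\{x,y\})=|u(x)-u(y)|$. A length function $\sigma:E\to[0,\infty)$ is *adapted* if
$$\sum_y b(x,y)\sigma(x,y)^2\le m(x)\qquad(x\in V).$$

### 1.1 Previous results

Grigor'yan [Gr] proved that a complete manifold is stochastically complete if $\int^\infty r\,dr/\operatorname{Log}m(B_r)=\infty$. Sturm [St] extended this to strongly local forms. Folz [Fo] proved it for locally finite graphs with adapted metrics, and Huang [Hu] gave analytic proofs. Huang, Keller and Schmidt [HKS] treated all graphs with an intrinsic pseudometric whose balls are finite.

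Gu, Hao, Huang and Sun [GHHS] replaced volume by capacity on locally finite graphs. The strongest result of this kind that I know is the following.

**Theorem (Ding–Huang–Liu–Zhou [DHLZ, Theorem 4.2]).** *Let $\rho:X\to[0,\infty)$ be continuous, with $\chi\circ\rho\in\mathcal F$ for every compactly supported Lipschitz function $\chi$ on $[0,\infty)$. Suppose that, for some $M>0$,*
$$\Gamma(\rho)(dx)+\int_y\big(1\wedge|\rho(x)-\rho(y)|^2\big)J(dx,dy)\le M\,m(dx).\tag{1}$$
*Let $\mathcal E'$ be $\mathcal E$ without the jumps having $|\rho(x)-\rho(y)|>1$. Put $B_r=\{\rho<r\}$ and $\operatorname{Cap}(B_r)=\inf\{\mathcal E'(u):u\in\mathcal F,\ u\ge1\text{ q.e. on }B_r\}$. If*
$$\int_1^\infty\frac{r\,dr}{\operatorname{Log}\operatorname{Cap}(B_r)}=\infty,\tag{C}$$
*then $\mathcal E$ is stochastically complete.*

We say that (C) holds if some such $\rho$ exists.

### 1.2 New results for graphs

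A *ray* is an infinite path $x_0,x_1,\dots$ of distinct vertices, with edges $e_n=\{x_{n-1},x_n\}$. For $\xi:E\to[0,\infty)$ put $\|\xi\|^2=\sum_Eb\,\xi^2$. Along a ray write
$$\sigma_n=\sigma(e_n),\qquad \xi_n=\xi(e_n),\qquad s_n=\sum_{j\le n}\sigma_j,\qquad R_n=\sum_{j\ge n}\xi_j.$$
Call the ray *$\xi$-fast* if
$$R_1<\infty,\qquad\sum_n\sigma_n^2<\infty,\qquad\sum_n\frac{\sigma_ns_n}{\operatorname{Log}(1/R_n)}<\infty.\tag{2}$$
Terms with $R_n=0$ count as zero. The last sum is a discrete form of Grigor'yan's integral along the ray. Our condition is:

> **(R)** There is $\xi$ with $\|\xi\|<\infty$ for which no ray is $\xi$-fast.

For $\sigma=0$ this is the classical extremal length condition for recurrence.

**Theorem 1.** *A graph satisfying (R) for some adapted $\sigma$ is stochastically complete.*

Local finiteness, metric completeness and finiteness of balls are not assumed. The following special case involves only volume.

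**Corollary 2.** *Let $\sigma$ be adapted, and let $h:V\to[1,\infty)$ satisfy $\sum_V\exp(-h)\,m<\infty$. Suppose that every ray satisfies*
$$\sum_n\Big(\sigma_n^2+\frac{\sigma_ns_n}{h(x_{n-1})}\Big)=\infty.$$
*Then (R) holds, so the graph is stochastically complete.*

The volume criterion of [Fo, Hu] corresponds to the radial choice $h(x)=r+\operatorname{Log}m(B_{r+1})$ with $r=d(o,x)$.

Say that $(G,\sigma)$ *dominates* $G'=(V',b',m')$ if there is a map $p:V'\to V$ sending edges to edges such that $\sigma\circ p$ is adapted to $G'$ and
$$\sum_{p(e')=e}b'(e')\le b(e),\qquad\sum_{p(x')=x}m'(x')\le m(x).$$
Thus $G'$ arises by lowering weights and splitting vertices and edges, with lengths unchanged. These operations cannot increase the volume of path-metric balls.

**Theorem 3 (converse).** *Let $G$ be locally finite and let $\sigma>0$ be adapted. The following are equivalent.*

1. *(R) holds.*
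2. *Every graph dominated by $(G,\sigma)$ is stochastically complete.*
3. *Every locally finite tree dominated by $(G,\sigma)$ is stochastically complete.*

*If $G$ is a tree, they are also equivalent to:*

4. *Every graph $(V,b',m')$ with $b'\le b$ and $m'\le m$ to which $\sigma$ is adapted is stochastically complete.*

In this setting, (R) is therefore the weakest sufficient condition that is inherited under domination. It is not necessary for stochastic completeness of $G$ alone, since a stochastically complete graph can have an incomplete subgraph [KL].

### 1.3 New results for Dirichlet forms

For $\phi\in\mathcal F$ and a Borel function $\delta>0$, put $D=(\phi(x)-\phi(y))_+$ and define the measure
$$\Lambda(\phi,\delta)(dx)=\frac{\Gamma(\phi)(dx)}{\delta(x)}+\int_y\frac{D^2}{\delta(x)+\delta(y)+D}\,J(dx,dy).$$

> **(H)** There is $C<\infty$ with the following property. For every compact $K$ and every $\varepsilon>0$ there are an eventually constant sequence $1_K\le\phi_0\le\phi_1\le\dots\le1$ in $\mathcal F$, numbers $\eta_n>0$ and finite measures $\nu_n$ such that
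> $$\Lambda(\phi_n,\ \phi_{n+1}-\phi_n+\eta_n)\le Cm+\nu_n\quad(n\ge0),\qquad\sum_{n\ge0}\big(\eta_n+2^{-n}\nu_n(X)\big)\le\varepsilon.$$

This is a discrete-time version of the Hamilton–Jacobi inequality $|\nabla\phi|^2\le C\,\partial_t\phi$, with exponentially discounted errors. It involves no metric or radial function.

**Theorem 4.** *A regular symmetric Dirichlet form without killing that satisfies (H) is stochastically complete.*

**Theorem 5 (strict improvement).**

- **(a)** *(C) implies (H).*
- **(b)** *On a graph, (C) with finite sets $B_r$ implies (R) for every adapted $\sigma\ge c(1\wedge|\nabla\rho|)$, where $c>0$. One such length is $\sigma=M^{-1/2}(1\wedge|\nabla\rho|)$.*
- **(c)** *On a locally finite graph, (R) for an adapted $\sigma$ implies (H).*
- **(d)** *Let $F:[0,\infty)\to[1,\infty)$ be any nondecreasing function. There is a tree of degree at most three that satisfies the hypothesis of Corollary 2, and on which every $\rho$ as in §1.1 has $\operatorname{Cap}(B_r)\ge\frac12\exp F(cr)$ for some $c>0$ and all large $r$.*

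For $F(r)=1+r^3$, this tree satisfies (R) and (H), while (C) fails for every choice of $\rho$.

**Sources of the methods.** Random paths built from flows are classical [LP]. Their use for the resolvent current, together with the energy estimate (6) and a Hardy-type inequality along paths, appears in [GHHS]. Step 1 of Section 4 follows the duality between modulus and measures on paths [Fu, ADS]. Testing the resolvent equation with functions of the resolvent is also central to [DHLZ]. The proof of Theorem 5(c) uses a Hopf–Lax type value function.

## 2. Three descriptions of fast rays

A *clock* is a sequence $\tau_n\in(0,1]$. We write $t_n=\tau_1+\dots+\tau_n$. A *schedule* is a sequence $L=(L_k)_{k\ge1}$ of positive integers. It assigns to the $n$th edge the *stage*
$$k(n)=\min\{k\ge1:s_{n-1}<L_1+\dots+L_k\}.$$
Its *cost* is $\sum_n\sigma_n^2+\sum_k2^{-k}L_k^2$.

**Lemma 6.** *For nonnegative sequences $\sigma_n,\xi_n$, the following are equivalent.*

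- **(a)** *Condition (2) holds.*
- **(b)** *Some schedule of finite cost has $\sum_n\exp(2^{k(n)})\xi_n<\infty$.*
- **(c)** *Some clock has $\sum_n\sigma_n^2/\tau_n<\infty$ and $\sum_n\exp(t_n)\xi_n<\infty$.*

*Proof.* (a)⇒(b). If $\xi_n$ is eventually zero, take $L_k=1$. Otherwise $h_n=\operatorname{Log}(1/R_n)$ is finite and increases to infinity. For $j\ge0$ let $I_j=\{n:2^j\le h_n<2^{j+1}\}$ and $\ell_j=\sum_{n\in I_j}\sigma_n$. Since $\ell_j^2\le2\sum_{I_j}\sigma_ns_n$, we have $\sum_j2^{-j}\ell_j^2<\infty$.

Take $L_1=1+\lfloor\ell_0+\ell_1+\ell_2\rfloor$ and $L_k=1+\lfloor\ell_{k+1}\rfloor$ for $k\ge2$. This schedule has finite cost, and $k(n)\le j-1$ for $n\in I_j$, $j\ge2$. The identity $R_n=(1+3R_n)\exp(-h_n)$ gives $\sum_{I_j}\xi_n\le(1+3R_1)\exp(-2^j)$. This proves (b).

(b)⇒(c). Suppose the cost is at most $A$, and set
$$\tau_n=\min\Big\{1,\ 2^{-n}+\frac{2^{k-2}\sigma_n}{L_k+\sqrt A}\Big\},\qquad k=k(n).\tag{3}$$
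Since $\sigma_n\le\sqrt A$, the edges of stage $k$ have total length at most $L_k+\sqrt A$. Hence
$$t_n\le1+2^{k(n)-1},\qquad\sum_n\frac{\sigma_n^2}{\tau_n}\le\sum_n\sigma_n^2+4\sum_k2^{-k}(L_k+\sqrt A)^2\le16A.\tag{4}$$
This gives (c).

(c)⇒(a). The first two parts of (2) are immediate. Also $R_n\le C\exp(-t_n)$, so $\operatorname{Log}(1/R_n)\ge ct_n$ for some $c>0$. It remains to prove the Hardy inequality
$$\sum_n\frac{\sigma_ns_n}{t_n}\le2\sum_n\frac{\sigma_n^2}{\tau_n}.\tag{5}$$
Put $a_n=s_n/t_n$. From $s^2/t=\sup_a(2as-a^2t)$, with $0/0=0$, we get
$$s_n^2/t_n-s_{n-1}^2/t_{n-1}\le2a_n\sigma_n-a_n^2\tau_n.$$
Summing gives $\sum_{n\le N}a_n^2\tau_n\le2S$, where $S=\sum_{n\le N}a_n\sigma_n$. Cauchy–Schwarz then gives $S^2\le2S\sum\sigma_n^2/\tau_n$, which proves (5). ∎

By (c), a function $\xi$ witnessing (R) remains a witness if it is increased or multiplied by a positive constant, provided its norm stays finite.

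## 3. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Suppose $G$ is stochastically incomplete, and let $\|\xi\|<\infty$. We find a $\xi$-fast ray.

Choose $o$ with $\mathcal G_11(o)<1$ and put $g=\mathcal G_1(1_o/m(o))$. Then $g$ is bounded and nonnegative, $\sum gm<1$, and
$$\mathcal E(g,\psi)+\sum g\psi m=\psi(o)\qquad(\psi\in\mathcal F).$$
Let $\theta(x,y)=b(x,y)(g(x)-g(y))_+$. Taking $\psi=1_x$ gives
$$q(x):=g(x)m(x)+\sum_y\theta(x,y)=1_o(x)+\sum_y\theta(y,x).$$

Run a chain from $o$ that moves from $x$ to $y$ with probability $\theta(x,y)/q(x)$ and dies with probability $g(x)m(x)/q(x)$. Every vertex it can reach has $q>0$. By the last identity and induction on the number of steps, the expected number of visits to $x$ is at most $q(x)$.

Consequently the step $x\to y$ occurs with probability at most $\theta(x,y)$, and the chain dies with probability at most $\sum gm<1$. Since $g$ strictly decreases at each step, a surviving trajectory is a ray.

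Along the trajectory set $\tau_n=\frac14\big(1-g(x_n)/g(x_{n-1})\big)$. Adaptedness gives
$$\mathbb E\sum_n\frac{\sigma_n^2}{\tau_n}\le4\sum_{x,y}b(x,y)\sigma(x,y)^2g(x)\le4.\tag{6}$$
Since $1-u\le\log(1/u)$ and $\tau_n\le\frac14$, we also have $\exp(t_n)\le2\big(g(o)/g(x_{n-1})\big)^{1/4}$.

Test the resolvent equation with $\psi=\sqrt{g+\epsilon}-\sqrt\epsilon\in\mathcal F$ and let $\epsilon\downarrow0$. Fatou's lemma gives $\sum_Eb\,|\nabla g|\,|\nabla\sqrt g|\le\sqrt{g(o)}$. For $u>v\ge0$ we have $(u-v)/\sqrt u\le2(\sqrt u-\sqrt v)$. Hence
$$\sum_{g(x)>g(y)}b(x,y)\frac{(g(x)-g(y))^2}{\sqrt{g(x)}}\le2\sqrt{g(o)}.$$
By Cauchy–Schwarz,
$$\mathbb E\sum_n\exp(t_n)\xi_n\le2g(o)^{1/4}\sum_{g(x)>g(y)}\frac{\theta(x,y)\xi(x,y)}{g(x)^{1/4}}\le2\sqrt{2g(o)}\,\|\xi\|.$$
So almost every surviving trajectory satisfies Lemma 6(c). Survival has positive probability, so a $\xi$-fast ray exists. ∎

**Proof of Corollary 2.** Put $\xi(x,y)=\sigma(x,y)\exp\big(-\frac12\min\{h(x),h(y)\}\big)$. Then $\|\xi\|^2\le\sum\exp(-h)m<\infty$.

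Suppose a ray is $\xi$-fast, and take a clock as in Lemma 6(c). The terms $\sigma_ns_n/h(x_{n-1})$ with $h(x_{n-1})\ge t_n$ are summable by (5).

For the other terms, $\sigma_n\le\exp(t_n/2)\xi_n$. Cauchy–Schwarz gives $s_n\le C\sqrt{t_n}\le C\exp(t_n/2)$. These terms are therefore at most $C\exp(t_n)\xi_n$, and are summable too. Since $\sum\sigma_n^2<\infty$, this contradicts the hypothesis. ∎

## 4. Proof of Theorem 3

**1⇒2.** Let $\xi$ witness (R), and let $G'$ be dominated through $p$. Then $\xi\circ p$ has finite norm on $G'$.

A $(\xi\circ p)$-fast ray would project to an infinite walk in $G$ satisfying Lemma 6(c). Since $\sum\sigma_n^2<\infty$ and $\sigma>0$, this walk uses each edge finitely often. By local finiteness it visits each vertex finitely often. Erasing loops gives a ray whose edges form a subsequence of those of the walk. Keeping the corresponding $\tau_n$ preserves Lemma 6(c), which contradicts (R). So $G'$ satisfies (R), and Theorem 1 applies.

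Statement 2 clearly implies 3 and 4. Now assume that (R) fails. We construct an incomplete dominated tree.

**Step 1: a measure on rays with schedules.** For $o\in V$ and $A\in\mathbb N$, let $\Omega(o,A)$ be the set of pairs $\omega=(\gamma,L)$, where $\gamma$ is a ray from $o$ and $L$ is a schedule of cost at most $A$. Each coordinate has finitely many possible values, and the cost is lower semicontinuous. So $\Omega(o,A)$ is compact under coordinatewise convergence.

Define $v_\omega(e_n)=\exp(2^{k(n)})$ on the edges of $\gamma$, and $v_\omega=0$ elsewhere. Write $\langle\xi,v\rangle=\sum_E\xi v$ and $\|v\|_*^2=\sum_Ev^2/b$.

Suppose each $\Omega(o,A)$ admitted a $\xi$ of finite norm with $\langle\xi,v_\omega\rangle=\infty$ for all its elements. A norm-convergent positive combination of these countably many functions would witness (R), by Lemma 6(b). So we can fix $\Omega=\Omega(o,A)$ admitting no such $\xi$. In particular $\Omega\ne\emptyset$.

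Let $v_\omega^N$ be the restriction of $v_\omega$ to the first $N$ edges of $\gamma$. It is locally constant in $\omega$, so it takes finitely many values. Let $w_N=\int v^N_\omega\,d\pi_N$ be the point of least $\|\cdot\|_*$-norm in their convex hull, where $\pi_N$ is a probability measure on $\Omega$.

The numbers $c_N=\|w_N\|_*>0$ are nondecreasing. By the nearest-point inequality, $\xi^N=w_N/(bc_N^2)$ satisfies
$$\|\xi^N\|=1/c_N,\qquad\langle\xi^N,v_\omega\rangle\ge1\quad(\omega\in\Omega).$$
If $c_N\to\infty$, summing $\xi^N$ along a sparse subsequence contradicts the choice of $\Omega$. So $c_N$ is bounded.

Let $\pi$ be a weak limit point of $(\pi_N)$. For every $j$ we have $\|\int v_\omega^j\,d\pi\|_*\le\sup_Nc_N$. By monotone convergence, $w=\int v_\omega\,d\pi$ has $\|w\|_*<\infty$.

Put $\zeta=w/b$. Then $\int\sum_n\zeta(e_n)\,d\pi\le\langle\zeta,w\rangle<\infty$. Choose $B$ so that the event $\{\sum_n\zeta(e_n)\le B\}$ has probability at least $\frac12$, and let $P$ be $\pi$ conditioned on it. Then
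$$\int v_\omega\,dP\le2w.\tag{7}$$

**Step 2: making the schedule depend only on the past.** Encode $\omega$ as an infinite word. List its edges in order, and just before $e_n$ insert, in order, those $L_k$ with $k\le k(n)$ that have not yet appeared. The preceding letters determine the type of the next one: it is a number exactly when the length listed so far is at least the sum of the numbers listed so far.

Generate a new random word letter by letter.

- If an edge is due, sample it from its conditional $P$-law given the preceding letters.
- If $L_k$ is due, take its most likely value under the conditional $P$-law, choosing the smallest in case of a tie.

Since $1\le L_k\le A2^k$, the chosen value has conditional probability at least $(A2^k)^{-1}$.

Let $\theta(z)$ be the probability that the generated ray begins with the path $z=(e_1,\dots,e_n)$. The paths with $\theta(z)>0$ form a locally finite tree $T$, rooted at the empty path $\varnothing$. We have $\theta(\varnothing)=1$, and $\theta(z)$ is the sum of $\theta$ over the children of $z$.

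Each $z\in T\setminus\{\varnothing\}$ determines the generated word up to its last edge $e(z)=e_n$. It therefore determines $k=k(n)$ and, through (3), numbers $\tau(z)=\tau_n$ and $t(z)=t_n$. Let $[z]\subset\Omega$ be the set of elements whose word begins in this way. By construction, $\theta(z)\le(A2^k)^kP[z]$. By (4), there is $C_0=C_0(A)$ such that
$$\theta(z)\exp(t(z))\le C_0\exp(2^k)P[z].$$
A ray uses an edge at most once, so the sets $[z]$ with $e(z)=e$ are disjoint. Thus (7) gives
$$\sum_{e(z)=e}\theta(z)\exp(t(z))\le2C_0w(e).\tag{8}$$

Because $P[z]>0$, we have
$$\zeta(e(z))>0,\qquad r(z):=\sum_{j\le n}\zeta(e_j)\le B,\qquad \sum_{j\le n}\sigma_j^2/\tau_j\le16A.$$
Taking expectations of the last bound along the generated ray gives
$$\sum_{z\ne\varnothing}\theta(z)\frac{\sigma(e(z))^2}{\tau(z)}\le16A.\tag{9}$$

**Step 3: the weights.** Set $g(z)=\exp(-t(z)-r(z))$ and $g(\varnothing)=1$. If $z^-$ is the parent of $z$, then
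$$d(z):=g(z^-)-g(z)\ge g(z)\big(\tau(z)+\zeta(e(z))\big).\tag{10}$$
Let $p(z)$ be the endpoint of $z$, with $p(\varnothing)=o$. With $c=\exp(-B)/(2C_0)$, define
$$b'(z^-,z)=\frac{c\,\theta(z)}{d(z)},\qquad m'(z)=\sum_{z'\sim z}b'(z,z')\,\sigma(p(z),p(z'))^2.$$

By (10), $d(z)\ge\exp(-B-t(z))\zeta(e(z))$. So (8) gives $\sum_{e(z)=e}b'(z^-,z)\le b(e)$. Adaptedness of $\sigma$ then gives $\sum_{p(z)=x}m'(z)\le m(x)$. Hence $(G,\sigma)$ dominates $(T,b',m')$.

By (9) and (10),
$$\sum_Tgm'=c\sum_{z\ne\varnothing}\theta(z)\sigma(e(z))^2\Big(1+\frac{2g(z)}{d(z)}\Big)\le48Ac.$$
The flow property of $\theta$ gives
$$\sum_{z'}b'(z,z')(g(z)-g(z'))=c\,1_\varnothing(z).$$

The resolvent $\mathcal G'_\lambda$ of $T$ is the limit of the Dirichlet resolvents of finite sets [KL]. The maximum principle on those sets yields $\mathcal G'_\lambda(1_\varnothing/m'(\varnothing))\le g/c$. Summing against $m'$ gives
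$$\mathcal G'_\lambda1(\varnothing)\le48A\qquad\text{for all }\lambda>0.$$
For small $\lambda$ this is less than $1/\lambda$. So $T$ is stochastically incomplete, and statement 3 fails.

If $G$ is a tree, then $p$ is injective. Extend $b'$ by zero and put $m'=m$ outside $p(T)$. This shows that statement 4 fails as well. ∎

## 5. Proof of Theorem 4

We use the Leibniz rule, chain rule and Cauchy–Schwarz inequality for $\Gamma$. We also use that $\Gamma$ and $J$ do not charge polar sets. See [FOT, §§3.2, 4.5].

Let $f\in C_c(X)$ with $0\le f\le1$, and put $g=\mathcal G_1f$. Then $0\le g\le1$ and $\int g\,dm=\int f\,\mathcal G_11\,dm<\infty$. It suffices to prove $\int f\,dm\le\int g\,dm$.

**The test function.** For $0\le u\le1$ and $n\ge0$ set
$$\chi_n(u)=\frac1{1+2^nu},\qquad\beta_n=-\chi_n'=2^n\chi_n^2,\qquad\alpha_n=\chi_{n-1}-\chi_n,$$
with $\chi_{-1}=1$. The function $\beta_n$ is decreasing and $u^2\beta_n$ is increasing. Direct computation gives
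$$\tfrac12u\beta_n\le\alpha_n\le2u\beta_n,\qquad u^2\beta_n\le2^{-n},\qquad\sum_nu^2\beta_n\le2u.\tag{11}$$

Test the resolvent equation with $1-\chi_n(g)\in\mathcal F$. Since $\beta_n$ is decreasing,
$$\int\beta_n(g)\,d\Gamma(g)+\iint_{g(x)>g(y)}\beta_n(g(x))(g(x)-g(y))^2\,dJ\le\int f\,dm.\tag{12}$$
As $\beta_n(0)=2^n$, it follows that $\Gamma(g)$ does not charge $\{g=0\}$.

Take compact sets with $\operatorname{supp}f\subset K_0\subset\operatorname{int}K$, and take the data of (H) for $K$ and $\varepsilon$. Write $\delta_n=\phi_{n+1}-\phi_n+\eta_n$ and $\Lambda_n=\Lambda(\phi_n,\delta_n)$. Define
$$\Psi(u,x)=\phi_0(x)+\sum_{n\ge0}\chi_n(u)(\phi_{n+1}-\phi_n)(x),\qquad\psi(x)=\Psi(g(x),x).$$
The sum is finite and $\mathcal F\cap L^\infty$ is an algebra, so $\psi\in\mathcal F$. Since $1_K\le\psi\le1$, the resolvent equation gives
$$\int f\,dm-\int g\,dm\le\mathcal E(g,\psi).\tag{13}$$
For $u>0$, summation by parts and differentiation give
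$$\Psi(u,\cdot)=\sum_n\alpha_n(u)\phi_n,\qquad-\partial_u\Psi(u,\cdot)=\sum_n\beta_n(u)(\delta_n-\eta_n).\tag{14}$$

**The local part.** By (14) and the Leibniz and chain rules,
$$d\Gamma(g,\psi)=\sum_n\big[\alpha_n(g)\,d\Gamma(g,\phi_n)-\beta_n(g)(\delta_n-\eta_n)\,d\Gamma(g)\big].$$
Cauchy–Schwarz and the bound $\alpha_n^2/(4\beta_n)\le u^2\beta_n$ yield
$$d\Gamma(g,\psi)\le\sum_n\beta_n(g)\Big[\eta_n\,d\Gamma(g)+g^2\frac{d\Gamma(\phi_n)}{\delta_n}\Big].\tag{15}$$

**The jump part.** By symmetry, this part is the integral of $(g(x)-g(y))(\psi(x)-\psi(y))$ against $J$ over $\{g(x)>g(y)\}$. For such a pair put
$$u=g(x),\qquad z=g(x)-g(y)\in(0,u],\qquad w=u-z/2.$$
Also put $D_n=(\phi_n(x)-\phi_n(y))_+$ and $\bar\delta_n=\delta_n(x)+\delta_n(y)$. Decompose
$$\psi(x)-\psi(y)=[\Psi(u,x)-\Psi(w,x)]+[\Psi(w,x)-\Psi(w,y)]+[\Psi(w,y)-\Psi(u-z,y)].$$

Since $\beta_n$ decreases, the first and third brackets sum to at most $-\frac z2\sum_n\beta_n(u)(\bar\delta_n-2\eta_n)$. For the second bracket, $u/2\le w\le u$ gives $\alpha_n(w)\le2w\beta_n(w)\le4u\beta_n(u)$. Therefore
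$$z(\psi(x)-\psi(y))\le\sum_n\beta_n(u)\big[4uzD_n-\tfrac12z^2\bar\delta_n+\eta_nz^2\big].\tag{16}$$
Using $z\le u$ for one bound and maximizing in $z$ for the other,
$$4uzD_n-\tfrac12z^2\bar\delta_n\le u^2\min\Big\{4D_n,\frac{8D_n^2}{\bar\delta_n}\Big\}\le16u^2\frac{D_n^2}{\bar\delta_n+D_n}.$$

**Conclusion.** Integrating (15) and (16) and using (12), we obtain
$$\mathcal E(g,\psi)\le\varepsilon\int f\,dm+16\sum_n\int g^2\beta_n(g)\,d\Lambda_n.$$
On $K_0$ we have $\Gamma(\phi_n)=0$ and $\Lambda_n(dx)\le J(dx,K^c)$, because $\phi_n=1$ on $K$. Off $K_0$ we use (H). By (11) and (13),
$$\int f\,dm-\int g\,dm\le\varepsilon\Big(16+\int f\,dm\Big)+32J(K_0\times K^c)+32C\int_{K_0^c}g\,dm.$$
By regularity, some function in $\mathcal F\cap C_c(X)$ equals one on $K_0$ and zero off $K$. Hence $J(K_0\times K^c)<\infty$. Let $\varepsilon\downarrow0$, then $K\uparrow X$, and finally $K_0\uparrow X$. The right side tends to zero. ∎

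## 6. Proof of Theorem 5

In (a) and (b), write $h(r)=\operatorname{Log}\operatorname{Cap}(B_r)$. In (a) and (c), fix $K$ and $\varepsilon$ and take $\eta_n=\frac\varepsilon82^{-n/2}$, so that $\sum\eta_n\le\varepsilon/2$.

### (a) Condition (C) implies (H)

Let $\Lambda'$ be $\Lambda$ with jumps restricted to $|\rho(x)-\rho(y)|\le1$. For $0\le\phi\le1$, (1) gives $\Lambda(\phi,\delta)\le\Lambda'(\phi,\delta)+Mm$.

The measure $\Lambda'$ is jointly convex in $(\phi,\delta)$. For the local term this is Cauchy–Schwarz. The jump integrand is the perspective of the convex function $s\mapsto s_+^2/(1+s_+)$.

For $k\ge1$ put $N_k=4^k+\lceil3h(2^{k+1})\rceil$ and $a_k=4^k/N_k$. Condition (C) and monotonicity of $h$ give $\sum_k4^k/h(2^{k+1})=\infty$, and hence $\sum a_k=\infty$.

Choose $u_k\in\mathcal F$ with $1_{B_{2^{k+1}}}\le u_k\le1$ and $\mathcal E'(u_k)\le\exp h(2^{k+1})$. With $q=2^{-k}(\rho-2^k)_+$, define
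$$\phi_n^k=\begin{cases}\big(1-(2-n/N_k)q^2\big)_+,&0\le n\le N_k,\\ u_k,&n>N_k.\end{cases}$$
This sequence is nondecreasing in $n$. Put $\delta_n^k=\phi^k_{n+1}-\phi_n^k+\eta_n$.

Suppose $n\le N_k$. On $\{\phi_n^k>0\}$ we have $\delta_n^k\ge q^2/N_k$. The chain rule gives
$$\Gamma(\phi_n^k)/\delta_n^k\le16a_k^{-1}1_{A_k}\Gamma(\rho),\qquad A_k=\{2^k-1<\rho<2^{k+1}\}.$$
For a retained jump with $D=\phi_n^k(x)-\phi_n^k(y)>0$, we have $x\in A_k$, $\Delta:=q(y)-q(x)>0$, and $D\le6\Delta\max\{q(x),\Delta\}$. If $\Delta\le q(x)$, then $D^2/\delta_n^k(x)\le36N_k\Delta^2$. Otherwise $D\le6\Delta^2$. Since $\Delta\le2^{-k}|\rho(x)-\rho(y)|$, (1) gives
$$\Lambda'(\phi_n^k,\delta_n^k)\le36Ma_k^{-1}1_{A_k}m\qquad(n\le N_k).$$

For $n>N_k$, this measure has mass at most $\mathcal E'(u_k)/\eta_n$. Because $\frac32\log2>1$,
$$\sum_{n>N_k}2^{-n}\frac{\mathcal E'(u_k)}{\eta_n}\le\frac{32}\varepsilon2^{-4^k/2}.$$
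Choose $k_0$ so that this is at most $\varepsilon/2$ for $k\ge k_0$, and so that $K\subset B_{2^{k_0}}$. Choose $k_1$ with $S=\sum_{k=k_0}^{k_1}a_k\ge1$. Summing over $k_0\le k\le k_1$, set
$$\phi_n=\frac1S\sum_ka_k\phi_n^k,\qquad\nu_n=\frac1S\sum_{k:\,N_k<n}a_k\Lambda'(\phi_n^k,\delta_n^k).$$
Each point lies in at most two of the sets $A_k$. Convexity therefore gives (H) with $C=73M$. ∎

### (b) Condition (C) implies (R)

For $j\ge1$ choose a finitely supported $u_j$ with $u_j\ge1$ on $B_j$ and $\mathcal E'(u_j)\le\exp h(j)$. Then
$$\xi=1_{\{|\nabla\rho|\le1\}}\sum_j\exp(-j-h(j))\,|\nabla u_j|$$
has finite norm.

Suppose a ray is $\xi$-fast. Then $\sigma_n\to0$, so $|\nabla\rho|(e_n)\le\sigma_n/c<1$ for large $n$. Since $\rho(x_n)\to\infty$, we have $s_n\to\infty$. For large $n$ we also have $j:=\lfloor\rho(x_{n-1})\rfloor+1\le C's_{n-1}$, with $C'$ independent of $n$.

Along the tail from $x_{n-1}$, the function $u_j$ falls from at least one to zero. Hence $R_n\ge\exp(-j-h(j))$. The last condition in (2) now forces $\int^\infty r\,dr/(r+h(r))<\infty$.

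This integral diverges. If $h(r)>r$ eventually, that follows from (C). Otherwise $h(r)\le r$ for arbitrarily large $r$, and the integral over $[r/2,r]$ is then at least $r/8$. ∎

### (c) Condition (R) implies (H)

By the remark after Lemma 6, we may take a witness $\xi>0$ of arbitrarily small norm. For finite $W\supset K$ and $t\ge0$ define
$$U_t(x)=1\wedge\inf\sum_j\Big[\frac{\sigma_j^2}{\tau_j}+\exp\Big(\frac{t+t_j}{16}\Big)\xi_j\Big].$$
The infimum runs over finite walks from $x$ to $V\setminus W$ and over $\tau_j\in(0,1]$. The function $U_t$ vanishes off $W$, is nondecreasing in $t$, and equals $1_W$ for large $t$.

We claim that $U_0=1$ on $K$ once $W$ is large enough. Otherwise, erasing loops gives arbitrarily long paths from a fixed $x\in K$ on which the displayed sum is less than one. A diagonal limit gives a ray and numbers $\tau_j\in[0,1]$, with $\tau_j=0$ only if $\sigma_j=0$. By Fatou's lemma, the clock $\tau_j/16+2^{-j}$ satisfies Lemma 6(c). This contradicts (R).

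Fix such a $W$ and put $\phi_n=\int_0^12t\,U_{2n+t}\,dt$. Prepending an edge $e=\{x,y\}$ to a walk shows that
$$U_t(x)\le\frac{\sigma(e)^2}\tau+\exp\Big(\frac{t+\tau}{16}\Big)\xi(e)+U_{t+\tau}(y)\qquad(0<\tau\le1).\tag{17}$$
For $1\le a\le2$ let
$$\Theta(a)=\int_0^12t\,(U_{2n+2}-U_{2n+at})(y)\,dt.$$
The substitution $s=at$ gives $\Theta(a)\ge a^{-2}\Theta(1)$. Hence
$$\Theta(1)-\Theta(1+\tau)\le2\tau\Theta(1)\le2\tau(\phi_{n+1}-\phi_n)(y).$$

Apply (17) at time $2n+t$ with step $\tau t$, and integrate against $2t\,dt$. With $\lambda_n=\exp((n+1)/8)$ and $\bar\delta_n$ as in Section 5, we get
$$D:=\phi_n(x)-\phi_n(y)\le2\sigma(e)^2/\tau+\lambda_n\xi(e)+2\tau\bar\delta_n.$$
If $D>0$, take $\tau=D/(4(\bar\delta_n+D))$. Then either $D\le4\lambda_n\xi(e)$ or $D^2/(\bar\delta_n+D)\le32\sigma(e)^2$. Consequently
$$\Lambda(\phi_n,\delta_n)\le32m+\nu_n,\qquad\nu_n(V)\le16\lambda_n^2\|\xi\|^2/\eta_n.$$
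Since $\exp(1/4)<\sqrt2$, the series $\sum2^{-n}\lambda_n^2/\eta_n$ converges. Taking $\|\xi\|$ small enough proves (H). ∎

### (d) The example

Let $H_n=\sum_{j=1}^n1/j$. Choose $0=n_0<n_1<\cdots$ with gaps at least two, such that $r_k=H_{n_k}$ satisfies
$$r_{k+1}\ge2r_k,\qquad r_{k+1}^2\ge F(r_k).$$

We build a rooted tree from *light* and *heavy* segments. A segment of generation $k\ge1$ is a path from level $n_{k-1}$ to level $n_k$.

- At the root, and at the end of each light segment, attach one light and one heavy segment of the next generation.
- At the end of each heavy segment, attach one light segment of the next generation.

In generation $k$, put $f=r_k^2$ on light segments and $f=r_{k+1}^2$ on heavy ones. Thus $f$ is nondecreasing away from the root. For an edge from level $n-1$ to level $n$, set
$$\sigma=1/n,\qquad b=n^2\exp f.$$
Let $m(x)=\sum_yb(x,y)\sigma(x,y)^2$. Then $m\ge1$ and $\sigma$ is adapted.

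*Corollary 2 applies.* At a vertex of level $n\in(n_{k-1},n_k]$, put $h=\log m+2H_n+k$. At the root put $h=1$. Level $n$ has at most $2^k$ vertices and $H_n\ge\log n$, so $\sum\exp(-h)m<\infty$.

At interior vertices of a light segment of generation $k$, we have $h\le5r_k^2$. Every ray eventually moves away from the root and crosses infinitely many light segments. For large $k$, each contributes at least
$$\frac{(r_k-r_{k-1}-1)^2}{10r_k^2}\ge\frac1{50}$$
to $\sum\sigma_ns_n/h(x_{n-1})$. So this series diverges on every ray.

*Capacities are large for every $\rho$.* Every edge has an endpoint interior to its segment, where $m=2b\sigma^2$. Thus (1) gives $1\wedge|\nabla\rho|^2\le2M/n^2$ on edges from level $n-1$ to level $n$. So $\mathcal E'$ omits only finitely many edges. Moreover, there is $C'$ such that $\rho<C'H_n$ on all levels up to $n$, for every $n\ge1$.

For large $n$, take a heavy edge from level $n-1$ to level $n$ and continue it to an outward ray. Its edge ending at level $j\ge n$ has $b\ge j^2\exp F(H_n)$.

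Let $u\in\mathcal F$ satisfy $u\ge1$ on $B_{C'H_n}$. Since $m\ge1$, the function $u$ tends to zero along this ray. Cauchy–Schwarz gives
$$1\le\mathcal E'(u)\sum_{j\ge n}j^{-2}\exp(-F(H_n))\le2\exp(-F(H_n))\,\mathcal E'(u).$$
Hence $\operatorname{Cap}(B_r)\ge\frac12\exp F(r/(2C'))$ for all large $r$. ∎
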